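\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[theorem]{Question}

\newcommand\K{\operatorname{K}_0(\operatorname{Var}_k)}
\newcommand\KM{\operatorname{K}_0(\operatorname{Mot}_k)}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\LL{\mathbb L}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{\textsc{On Grothendieck's map from varieties to motives}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck asked how far the map from the Grothendieck ring of $k$-varieties to the Grothendieck ring of motives is from being bijective. We study its image when $k$ is the algebraic closure of a finite field. We prove that, once the class of the affine line is inverted, the eigenvalues of Frobenius define a surjection from the rational Grothendieck ring of varieties onto the rational span of all Galois orbits of germs of Weil numbers. Thus, up to a Tate twist, a multiple and a finite extension of the ground field, every Weil number of every weight can be isolated as the difference between the point counts of two varieties. Finite quotients of abelian varieties suffice. These results are unconditional. Under the Tate conjecture they say that Grothendieck's map has torsion cokernel.
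\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $k$ be a field. The Grothendieck ring $\K$ has a generator $[X]$ for each isomorphism class of $k$-varieties, a relation $[X]=[Z]+[X\setminus Z]$ for each closed subvariety $Z\subseteq X$, and the multiplication induced by products. We write $\LL$ for the class of the affine line.

Kuber \cite{Kub} proved that, for algebraically closed $k$, a positive answer to the cut-and-paste question of Larsen and Lunts \cite{LL} would make $\K$ a free abelian group on birational classes. In characteristic $0$ the hypothesis is now known to be false (\cite{Bor}, see also \cite{LS}), and so is the conclusion \cite{BL}.

Grothendieck introduced $\K$ in order to compare it with a ring that does have a basis. Let $\operatorname{Mot}_k$ be the category of pure motives with rational coefficients modulo numerical equivalence. It is semisimple \cite{Jan}, so $\KM$ is free abelian on the simple motives. Sending a smooth projective variety to its motive extends to a ring homomorphism
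\begin{equation}\label{gmap}
\K[\LL^{-1}]\longrightarrow\KM;
\end{equation}
see \cite{GS} in characteristic $0$ and \cite{Bon} for perfect fields of positive characteristic. The following question goes back to Grothendieck's letter to Serre of 16 August 1964.

\begin{que}[\cite{CS}]\label{GQ}
How far is the map \eqref{gmap} from being bijective?
\end{que}

The map is not injective in general. For example, isogenous complex elliptic curves have the same motive but need not have the same class, even after $\LL$ is inverted (see \cite{Efi}). This paper is about surjectivity, for which we know of no earlier answer over any algebraically closed field. The difficulty is that a motive is the image of a projector, and cutting and pasting provides no way of taking such an image. This is a problem already for the motive $h^1(A)$ of an abelian variety. The related question of which abelian varieties are virtual sums of Jacobians is raised in \cite{Qiu}.

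We take $k=\overline{\F}_p$. Here the simple motives are conjecturally classified by their Frobenius eigenvalues, which are Weil numbers. The basic existence theorem for varieties with given eigenvalues is the following.

\begin{theorem}[Honda and Tate, \cite{Hon,Tat}]\label{HT}
Let $\alpha$ be an algebraic integer all of whose complex conjugates have absolute value $\sqrt q$. Then some power of the minimal polynomial of $\alpha$ is the characteristic polynomial of Frobenius of an abelian variety over $\F_q$.
\end{theorem}

By extracting roots one deduces that, up to a Tate twist, a Weil number of any weight occurs \emph{among} the eigenvalues of some abelian variety. This is how the Tate conjecture implies that abelian varieties generate $\operatorname{Mot}_k$ when direct summands are allowed \cite[\S2]{Mil}. Question \ref{GQ} asks for more: all the other eigenvalues must cancel.

In Theorem \ref{main} we show that they can always be made to cancel. In terms of point counts (Corollary \ref{counts}), for every Weil $q$-number $\pi$ there are integers $n,m\geq1$ and $j\geq0$, and projective varieties $X$ and $X'$ over $\F_{q^n}$, such that
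\[
\#X(\F_{q^{nr}})-\#X'(\F_{q^{nr}})=m\,q^{njr}\Tr_{\Q(\pi^n)/\Q}(\pi^{nr})\qquad\mbox{for all }r\geq1.
\]
No conjecture is used. If the Tate conjecture holds, it follows that \eqref{gmap} is surjective up to torsion (Corollary \ref{tate}).

The proof starts from the classes of abelian varieties and of their Kummer quotients. These give products $\prod(1+\alpha)$ over Galois orbits, whereas we need sums $\sum\alpha$. We pass from products to sums by showing that the products separate points and tangent vectors on the quotient of a pro-torus by a finite group. The separation of points adapts the theory of cyclic resultants of Fried \cite{Fri} and Hillar \cite{Hil}, which recovers the Frobenius polynomial of an abelian variety from its numbers of points (see also \cite{Ked,BKT}). The tangent vectors are what allows us to express the sums as \emph{polynomials} in the products. The delicate points are those where $\LL$ takes a root of unity as its value. There we use the fact that, over $\overline{\F}_p$, Weil numbers of weight $0$ can be raised to rational powers compatibly with the Galois action.

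\textbf{Conventions:} From now on $k=\overline{\F}_p$ and $q$ is a power of $p$. Varieties are reduced, separated and of finite type, and may be disconnected. We regard $\overline{\Q}$ as a subfield of $\C$ and put $\Gamma=\operatorname{Gal}(\overline{\Q}/\Q)$. If $\Delta$ is a multiplicative abelian group and $r\geq1$, then $\psi^r$ denotes the linear endomorphism $\lambda\mapsto\lambda^r$ of its group ring. It is a ring homomorphism.

\section{The ring of Weil numbers}\label{weil}
A \textbf{Weil $q$-number} of weight $w\in\Z$ is an algebraic number $\alpha$ such that $q^s\alpha$ is an algebraic integer for some $s\geq0$ and $|\sigma\alpha|=q^{w/2}$ for all $\sigma\in\Gamma$.

Let $\mu\subseteq\overline{\Q}^{\times}$ be the group of roots of unity. The group $\overline{\Q}^{\times}/\mu$ is uniquely divisible, so it is a $\Q$-vector space, which we write multiplicatively. If $q=p^n$, the \textbf{germ} of a Weil $q$-number $\alpha$ is the element
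\[
\langle\alpha\rangle:=\alpha^{1/n}\in\overline{\Q}^{\times}/\mu .
\]
The Weil $q^b$-number $\alpha^b$ has the same germ. Let $\Lambda$ be the set of all germs, for all $q$, and let $\Lambda^0$ be the set of germs of weight $0$. Let $\eps$ be the germ of the Weil $p$-number $\sqrt p$.

\begin{lemma}\label{germs}
The set $\Lambda$ is a group on which $\Gamma$ acts with finite orbits, and $\Lambda=\eps^{\Z}\times\Lambda^0$. The element $\eps$ is fixed by $\Gamma$. The subgroup $\Lambda^0$ is a $\Gamma$-stable $\Q$-vector space on which complex conjugation acts by inversion.
\end{lemma}

\begin{proof}
Any two germs come from the same $q$, and products of Weil $q$-numbers are Weil $q$-numbers. If $\alpha$ has weight $w$, then $\alpha^{-1}=q^{-w}\overline\alpha$. Hence $\Lambda$ is a group and complex conjugation inverts $\Lambda^0$. A germ of weight $w$ has absolute value $p^{w/2}$, so the weight is a well-defined homomorphism $\Lambda\to\Z$. It takes $\eps$ to $1$, and $\eps$ is fixed by $\Gamma$ because $-1\in\mu$. Orbits are finite because Weil numbers are algebraic. Finally, a Weil $q$-number of weight $0$ is also a Weil $q^b$-number of weight $0$, and its germ as such is the $b$-th root of its original germ.
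\end{proof}

We call the ring of invariants $\mathcal W:=\Q[\Lambda]^{\Gamma}$ the \textbf{ring of Weil numbers}. The orbit sums
\[
\Tr(\lambda):=\sum_{v\in\Gamma\lambda}v\in\Q[\Lambda],
\]
one for each orbit, form a basis of $\mathcal W$.

Let $X$ be a $k$-variety with a model $X_0$ over $\F_q$. By the trace formula and Deligne's theorem \cite[\S3.3]{Del}, there are integers $m_\alpha$, indexed by the Weil $q$-numbers and almost all zero, such that
\begin{equation}\label{trace}
\#X_0(\F_{q^r})=\sum_\alpha m_\alpha\alpha^r\qquad\mbox{for all }r\geq1.
\end{equation}
The sequences $r\mapsto\alpha^r$ are linearly independent. So the $m_\alpha$ are unique, and therefore constant on $\Gamma$-orbits. We set
\[
e(X):=\sum_\alpha m_\alpha\langle\alpha\rangle\in\mathcal W.
\]
This is unchanged by finite extensions of $\F_q$, so it does not depend on the model. Point counts are additive and multiplicative, and $e(\mathbb A^1)=\eps^2$ is invertible. Hence we obtain a ring homomorphism
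\[
e:\K[\LL^{-1}]\otimes\Q\longrightarrow\mathcal W.
\]

\begin{lemma}\label{sym}
If $X$ is a projective $k$-variety, then $\psi^r(e(X))$ is a polynomial with integer coefficients in $e(\Sym^1X),\ldots,e(\Sym^rX)$.
\end{lemma}

\begin{proof}
In the notation of \eqref{trace}, the series $\sum_j\#\Sym^jX_0(\F_{q^b})\,T^j$ is the zeta function $\prod_\alpha(1-\alpha^bT)^{-m_\alpha}$ of $X_0$ over $\F_{q^b}$, for every $b\geq1$. Therefore
\[
\sum_{j\geq0}e(\Sym^jX)\,T^j=\prod_\alpha\bigl(1-\langle\alpha\rangle T\bigr)^{-m_\alpha}.
\]
The logarithmic derivative of the right side is $\sum_{r\geq1}\psi^r(e(X))\,T^{r-1}$.
\end{proof}

\section{The classes of Kummer varieties}\label{kummer}
An \textbf{abelian quotient} is a variety $A/H$, where $A$ is an abelian variety over $k$, possibly zero, and $H$ is a finite group acting on $A$. Products and symmetric powers of abelian quotients are abelian quotients.

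Let $\mathcal A\subseteq\mathcal W$ be the $\Q$-span of the elements $\eps^{-2j}e(A/H)$ with $j\geq0$. It is a subring contained in the image of $e$. By Lemma \ref{sym} it is stable under every $\psi^r$.

Suppose that $A$ has a model over $\F_q$, and let $\alpha_1,\ldots,\alpha_{2g}$ be the eigenvalues of Frobenius on $H^1(A,\Q_\ell)$, where $\ell\neq p$. The cohomology of $A$ is the exterior algebra on $H^1$. The cohomology of the Kummer variety $A/\{\pm1\}$ is its invariant part, which is the part of even degree. Hence
\begin{equation}\label{kum}
2\,e(A/\{\pm1\})-e(A)=\prod_{i=1}^{2g}\bigl(1+\langle\alpha_i\rangle\bigr).
\end{equation}
For a supersingular elliptic curve $E$ both germs equal $\eps$, so
\begin{equation}\label{ss}
e(E/\{\pm1\})=1+\eps^2,\qquad e(E/\{\pm1\})-e(E)=2\eps.
\end{equation}
Thus $\mathcal A$ contains $\eps$, and also $\eps^{-1}=\eps^{-2}\eps$.

\begin{pro}\label{products}
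Let $y\in\Lambda^0$. For every sufficiently large integer $N$ there is an integer $m\geq1$ such that
\[
\prod_{v\in\Gamma y}(1+\eps^Nv)^m\in\mathcal A.
\]
\end{pro}

\begin{proof}
Write $y=\langle\beta\rangle$ for a Weil $q$-number $\beta$ of weight $0$. For all large $N$ the number $q^{N/2}\beta$ is an algebraic integer. Let $\alpha$ be an $N$-th root of it. Then $\alpha$ is an algebraic integer whose conjugates have absolute value $\sqrt q$, and $\langle\alpha\rangle^N=\eps^Ny$.

Let $A$ be the abelian variety attached to $\alpha$ by Theorem \ref{HT}. Its eigenvalues are the conjugates of $\alpha$, all with the same multiplicity. The map $\Gamma\alpha\to\eps^N\Gamma y$, $\alpha'\mapsto\langle\alpha'\rangle^N$, is an equivariant map of transitive $\Gamma$-sets, so its fibres have equal size. Applying $\psi^N$ to \eqref{kum} now gives the required element.
\end{proof}

\section{Generators for a ring of invariants}\label{invariants}
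This section is pure algebra. Let $Y$ be a finite-dimensional $\Q$-vector space, written multiplicatively, and let $G\subseteq\operatorname{GL}(Y)$ be a finite group containing the inversion $y\mapsto y^{-1}$. Let $\Delta=\eps^{\Z}\times Y$, where $\eps^{\Z}$ is infinite cyclic with trivial $G$-action. Put $W=\C[\Delta]^G$. For $y\in Y$ set
\[
\Tr(y)=\sum_{v\in Gy}v\in W,\qquad P_y(T)=\prod_{v\in Gy}(1+Tv)\in W[T].
\]
The elements $\Tr(y)$ span $W$ over $\C[\eps^{\pm1}]$, and $\Tr(y)$ is the coefficient of $T$ in $P_y$.

\begin{theorem}\label{algebra}
Let $R\subseteq W$ be a $\C[\eps^{\pm1}]$-subalgebra which is stable under every $\psi^r$. Suppose that
\begin{itemize}
\item[$(*)$] for each $y\in Y$ and each sufficiently large $N$ there is $m\geq1$ with $P_y(\eps^N)^m\in R$.
\end{itemize}
Then $R=W$.
\end{theorem}

In $(*)$ the bound on $N$ may depend on $y$, and $m$ may depend on both $y$ and $N$. We keep the hypotheses of the theorem throughout this section.

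\begin{lemma}\label{integral}
The ring $\C[\Delta]$ is integral over $R$.
\end{lemma}

\begin{proof}
The ring $\C[\Delta]$ is a domain, because $\Delta$ is torsion-free. Let $\nu$ be a valuation of its fraction field which is non-negative on $R$. It suffices to show that $\nu$ vanishes on $\Delta$. We have $\nu(\eps)=0$ since $\eps^{\pm1}\in R$. Bars will denote residue classes; the residue field contains $\C$.

Suppose that $\nu(y)\neq0$ for some $y\in Y$. We claim that there are $j\geq1$ and arbitrarily large $N$ such that
\[
1+\bar\eps^N\bar v^j\neq0\qquad\mbox{for all }v\in Gy\mbox{ with }\nu(v)=0.
\]
If $\bar\eps$ is not a root of unity, take $j=1$; only finitely many $N$ are excluded. Otherwise take $N$ with $\bar\eps^N=1$, and take $j$ divisible by the order of each $\bar v$ that is a root of unity. Then no $\bar v^j$ equals $-1$. This proves the claim.

For such $j$ and $N$, the factor $1+\eps^Nv^j$ of $P_{y^j}(\eps^N)$ has valuation $0$ if $\nu(v)\geq0$, and negative valuation if $\nu(v)<0$. The second case occurs, because $Gy$ contains both $y$ and $y^{-1}$. So $\nu(P_{y^j}(\eps^N))<0$, contradicting $(*)$.
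\end{proof}

A \textbf{character} is a homomorphism $\chi:\Delta\to\C^{\times}$; we extend it linearly to $\C[\Delta]$. The ring $\C[\Delta]$ is integral over a Laurent polynomial ring in finitely many variables, so each of its maximal ideals is the kernel of a character. By Lemma \ref{integral}, each maximal ideal of $R$ or of $W$ is the kernel of the restriction of a character.

We shall study a character along the lines $t\mapsto v^t$, $t\in\Q$. Note that for $t\neq0$ the map $v\mapsto v^t$ is a bijection from $Gy$ to $G(y^t)$. Let $\Omega=\Hom(\Q,\C^{\times})$, and write $[\omega]$ for the basis element of $\C[\Omega]$ given by $\omega\in\Omega$. We need two facts about $\Omega$.
\begin{itemize}
\item[(a)] The functions $t\mapsto t^r\omega(t)$ on $\Q$, for $r\geq0$ and $\omega\in\Omega$, are linearly independent. Indeed, finitely many distinct $\omega$ take distinct values at $1/n!$ for large $n$, and on $\frac1{n!}\Z$ this is the usual independence of exponential polynomials.
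\item[(b)] For every finite set $S\subseteq\Omega$, there is a homomorphism $\deg$ from the subgroup generated by $S$ to $\Z$ which is injective on $S\cup\{1\}$. Indeed, $\Omega$ is torsion-free because $\Q$ is divisible, so this subgroup is free abelian.
\end{itemize}

\begin{lemma}\label{points}
If two characters $\chi$ and $\chi'$ agree on $R$, then they agree on $W$.
\end{lemma}

\begin{proof}
Let $c=\chi(\eps)=\chi'(\eps)$ and fix $y\in Y\setminus\{1\}$. We must show that $\chi(\Tr(y))=\chi'(\Tr(y))$.

\textbf{Case I:} $c$ is not a root of unity.

Consider the rational function
\[
\rho(T)=\prod_{v\in Gy}\frac{1+\chi(v)T}{1+\chi'(v)T}.
\]
For large $N$ no factor has a zero or pole at $c^N$, and $(*)$ shows that $\rho(c^N)$ is a root of unity. These values lie in a finitely generated extension of $\Q$, which contains only finitely many roots of unity. So $\rho$ takes some value infinitely often, and hence $\rho=\rho(0)=1$. Comparing the coefficients of $T$ in its numerator and denominator gives the result.

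\textbf{Case II:} $c$ is a root of unity.

Fix $t\in\Q\setminus\{0\}$. Choose $N$ with $c^N=1$ and $m\geq1$ such that $P_{y^t}(\eps^N)^m\in R$. Evaluating $\chi$ and $\chi'$ on the image of this element under $\psi^j$ gives
\begin{equation}\label{powers}
\prod_{v\in Gy}\bigl(1+\chi(v^t)^j\bigr)^m=\prod_{v\in Gy}\bigl(1+\chi'(v^t)^j\bigr)^m\qquad\mbox{for all }j\geq1.
\end{equation}

We first remove the exponent $m$. Let $H\subseteq\C^{\times}$ be the group generated by all $\chi(v^t)$ and $\chi'(v^t)$. In the group ring $\C[H]$ put
\[
a=\prod_{v\in Gy}\bigl(1+[\chi(v^t)]\bigr),\qquad a'=\prod_{v\in Gy}\bigl(1+[\chi'(v^t)]\bigr).
\]
The sequences $j\mapsto h^j$, $h\in H$, are linearly independent, so \eqref{powers} gives $a^m=a'^m$. The orbit $Gy$ is a disjoint union of pairs $\{v,v^{-1}\}$. Hence every unitary character of $H$ takes non-negative real values on $a$ and $a'$, and these two values must be equal. Unitary characters separate the elements of $\C[H]$, so $a=a'$. Applying the inclusion $H\subseteq\C^{\times}$, we get
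\[
\prod_{v\in Gy}\bigl(1+\chi(v^t)\bigr)=\prod_{v\in Gy}\bigl(1+\chi'(v^t)\bigr).
\]

This holds for all $t\neq0$, and trivially for $t=0$. Define $\omega_v,\omega'_v\in\Omega$ by $\omega_v(t)=\chi(v^t)$ and $\omega'_v(t)=\chi'(v^t)$. By (a), we have $\prod_v(1+[\omega_v])=\prod_v(1+[\omega'_v])$ in $\C[\Omega]$. Choose $\deg$ as in (b) for the set of all $\omega_v$ and $\omega'_v$, and substitute $T^{\deg\omega}$ for $[\omega]$. Let $n_i$ be the number of $v$ with $\deg\omega_v=i$. Then $n_i=n_{-i}$, so the left side becomes
\[
2^{n_0}\,T^{-\sum_{i>0}in_i}\prod_{i>0}(1+T^i)^{2n_i}.
\]
The lowest coefficient of this Laurent polynomial determines $n_0$, and the following coefficients determine $n_1,n_2,\ldots$ in turn. The same applies to the right side. So the multisets $\{\omega_v\}$ and $\{\omega'_v\}$ coincide. Evaluating at $t=1$ and summing gives the result.
\end{proof}

We turn to tangent vectors. Choose a $G$-stable lattice $Y_1\subseteq Y$ of full rank, and put
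\[
\Delta_n=\eps^{\Z}\times Y_1^{1/n!},\qquad W_n=\C[\Delta_n]^G.
\]
The $W_n$ are finitely generated $\C$-algebras, and $W$ is their increasing union.

Fix a character $\chi$, with stabilizer $G_\chi\subseteq G$. Let $\mathcal O$ be the completed symmetric algebra of the finite-dimensional vector space $\Delta\otimes_{\Z}\C$, and write $l_\lambda=\lambda\otimes1\in\mathcal O$ for $\lambda\in\Delta$. Taylor expansion at $\chi$ is the $G_\chi$-equivariant homomorphism
\[
\C[\Delta]\longrightarrow\mathcal O,\qquad\lambda\longmapsto\chi(\lambda)\exp(l_\lambda).
\]
For every $n$ it identifies $\mathcal O$ with the completed local ring of $\C[\Delta_n]$ at $\chi$. For large $n$, the stabilizer of $\chi|_{\Delta_n}$ equals $G_\chi$. For such $n$ the completed local ring of $W_n$ at $\chi$ is therefore
\[
\mathcal O_\chi:=\mathcal O^{G_\chi},
\]
independently of $n$. Let $\mathfrak m$ be its maximal ideal. In particular $W\to\mathcal O_\chi/\mathfrak m^2$ is surjective.

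\begin{lemma}\label{tangent}
The map $R\to\mathcal O_\chi/\mathfrak m^2$ is surjective.
\end{lemma}

\begin{proof}
Let $\partial$ be a linear form on $\mathcal O_\chi$ which vanishes on $\mathfrak m^2$ and on the image of $R$. We must show that it vanishes on $W$. We have $\partial(ab)=\chi(a)\partial b+\chi(b)\partial a$ for $a,b\in W$, and $\partial\eps=0$. So it suffices to fix $y\in Y$ and show that $\partial\Tr(y)=0$.

For $x\in Y$, let $\chi P_x$ and $\partial P_x$ be the complex polynomials obtained by applying $\chi$ and $\partial$ to the coefficients of $P_x$. Applying $\partial$ to the elements in $(*)$ shows that, for all large $N$,
\begin{equation}\label{leibniz}
(\chi P_x)(c^N)\neq0\ \Longrightarrow\ (\partial P_x)(c^N)=0,\qquad\mbox{where }c=\chi(\eps).
\end{equation}

\textbf{Case I:} $c$ is not a root of unity.

By \eqref{leibniz} the polynomial $\partial P_y$ has infinitely many roots. So it is zero, and $\partial\Tr(y)=0$.

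\textbf{Case II:} $c$ is a root of unity.

For $t\in\Q$ put $F_t=\prod_{v\in Gy}(1+v^t)\in W$. Taking $x=y^t$ and $c^N=1$ in \eqref{leibniz}, we find that
\begin{equation}\label{Ft}
\chi(F_t)\neq0\ \Longrightarrow\ \partial F_t=0
\end{equation}
for $t\neq0$. This also holds for $t=0$, since $F_0$ is constant.

Extend $\partial$ to a linear form $D$ on $\mathcal O$ by composing it with the average over $G_\chi$. The graded ring of polynomial $G_\chi$-invariants is generated in degrees at most $s$, for some $s$. So invariant series of order greater than $s$ lie in $\mathfrak m^2$, and $D$ vanishes on all series of order greater than $s$. Also $D(1)=0$.

Define $\omega_v\in\Omega$ by $\omega_v(t)=\chi(v^t)$, and let $S=\{\omega_v:v\in Gy\}$. For $\omega\in\Omega$ and $1\leq r\leq s$ put
\[
d_{\omega,r}=\frac1{r!}\sum_{v\in Gy,\ \omega_v=\omega}D(l_v^{\,r}).
\]
Then
\[
\partial\Tr(y)=\sum_{\omega\in S}\omega(1)\sum_{r=1}^sd_{\omega,r},
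\]
so it is enough to show that all $d_{\omega,r}$ vanish. The involution $v\mapsto v^{-1}$ of $Gy$ inverts $\omega_v$ and changes the sign of $l_v$. Hence $S$ is stable under inversion and
\begin{equation}\label{parity}
d_{\omega^{-1},r}=(-1)^rd_{\omega,r}.
\end{equation}

For $r\geq1$ consider the rational function
\[
g_r(z)=\Bigl(z\frac d{dz}\Bigr)^r\log(1+z).
\]
The product $(1+z)^rg_r(z)$ is a polynomial, and $g_r(z)=z+O(z^2)$. From $g_1(z)+g_1(1/z)=1$ we see that $g_r(1/z)-(-1)^rg_r(z)$ is constant. For even $r$, the Taylor series of $\log(1+\exp u)$ gives
\begin{equation}\label{bernoulli}
g_r(1)=(2^r-1)B_r/r\neq0,
\end{equation}
where $B_r$ is the $r$-th Bernoulli number.

Suppose that $\chi(F_t)\neq0$, that is, $\omega(t)\neq-1$ for all $\omega\in S$. In $\mathcal O_\chi$ we have
\[
\log\frac{F_t}{\chi(F_t)}=\sum_{v\in Gy}\sum_{r\geq1}g_r(\omega_v(t))\,\frac{t^r\,l_v^{\,r}}{r!}.
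\]
The form $\partial$ takes the left side to $\partial F_t/\chi(F_t)$, which is zero by \eqref{Ft}. Therefore
\begin{equation}\label{key}
\sum_{r=1}^st^r\sum_{\omega\in S}d_{\omega,r}\,g_r(\omega(t))=0.
\end{equation}
Multiply \eqref{key} by $\prod_{\omega\in S}(1+\omega(t))^{s+1}$. The result is a polynomial identity in $t$ and the $\omega(t)$. It holds for \emph{all} $t\in\Q$, because each term remains divisible by $\prod_{\omega\in S}(1+\omega(t))$. By (a), the coefficient of each $t^r$ vanishes as an element of $\C[\Omega]$. Choose $\deg$ as in (b), substitute $T^{\deg\omega}$ for $[\omega]$, and divide by the non-zero factor $\prod_\omega(1+T^{\deg\omega})^{s+1}$. For each $r$ we obtain
\begin{equation}\label{rational}
\sum_{\omega\in S}d_{\omega,r}\,g_r(T^{\deg\omega})=0\qquad\mbox{in }\C(T).
\end{equation}

Pair the terms of $\omega$ and $\omega^{-1}$, using \eqref{parity} and the symmetry of $g_r$. This shows that
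\[
\sum_{\omega\in S,\ \deg\omega>0}d_{\omega,r}\,g_r(T^{\deg\omega})
\]
is constant. If some $d_{\omega,r}$ in this sum were non-zero, the one with least $\deg\omega$ would be the coefficient of $T^{\deg\omega}$ in its expansion at $0$, which is impossible. Together with \eqref{parity}, this gives $d_{\omega,r}=0$ for all $\omega\neq1$.

It remains to treat $\omega=1$. For odd $r$, we have $d_{1,r}=0$ by \eqref{parity}. For even $r$, equation \eqref{rational} now reads $d_{1,r}\,g_r(1)=0$, so $d_{1,r}=0$ by \eqref{bernoulli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra}]
It suffices to show that $R_{\mathfrak n}=W_{\mathfrak n}$ for every maximal ideal $\mathfrak n$ of $R$, where $W_{\mathfrak n}=W\otimes_RR_{\mathfrak n}$. Let $\chi$ be a character whose kernel on $R$ is $\mathfrak n$. By Lemmas \ref{integral} and \ref{points}, the ring $W$ is integral over $R$ and has exactly one prime above $\mathfrak n$. So $W_{\mathfrak n}$ is local, with residue map $\chi$.

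The space $\mathcal O_\chi/\mathfrak m^2$ is finite-dimensional. By Lemma \ref{tangent}, the ring $R\cap W_n$ maps onto it for all large $n$. Fix such an $n$, large enough that the completed local ring of $W_n$ at $\chi$ is $\mathcal O_\chi$.

Let $B\subseteq W_{\mathfrak n}$ be the $R_{\mathfrak n}$-subalgebra generated by $W_n$. It is finitely generated and integral, hence a finite $R_{\mathfrak n}$-module. It is local, because the local ring $W_{\mathfrak n}$ is integral over it. Since $R/\mathfrak n=\C$, the ring $B/\mathfrak nB$ is an Artinian local quotient of $W_n$ with residue map $\chi$. It is therefore a quotient of $\mathcal O_\chi$.

Let $\mathfrak a$ be the maximal ideal of $B/\mathfrak nB$. By the choice of $n$, the ring $R\cap W_n$ maps onto $(B/\mathfrak nB)/\mathfrak a^2$. But elements of $R$ map to constants in $B/\mathfrak nB$. Hence $\mathfrak a=\mathfrak a^2$, so $\mathfrak a=0$ and $B/\mathfrak nB=\C$. Nakayama's lemma gives $B=R_{\mathfrak n}$.

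Thus $W_n\subseteq R_{\mathfrak n}$ for all large $n$, and $W_{\mathfrak n}=R_{\mathfrak n}$.
\end{proof}

\section{The image of $\K$}\label{image}
We can now prove the main result.

\begin{theorem}\label{main}
Let $k=\overline{\F}_p$. The homomorphism
\[
e:\K[\LL^{-1}]\otimes\Q\longrightarrow\mathcal W
\]
is surjective. More precisely, for every $\lambda\in\Lambda$ there are integers $m\geq1$ and $j\geq0$, and finite disjoint unions $X$ and $X'$ of abelian quotients, such that
\[
e(X)-e(X')=m\,\eps^{2j}\Tr(\lambda).
\]
\end{theorem}

\begin{proof}
Write $\lambda=\eps^wy$ with $y\in\Lambda^0$. Let $Y\subseteq\Lambda^0$ be the $\Q$-span of the finite set $\Gamma y$, and let $G$ be the image of $\Gamma$ in $\operatorname{GL}(Y)$. The group $G$ is finite, since it acts faithfully on $\Gamma y$. It contains the inversion by Lemma \ref{germs}. Put $\Delta=\eps^{\Z}\times Y$ and
\[
R_0=\mathcal A\cap\Q[\Delta]\subseteq\Q[\Delta]^G.
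\]
By Section \ref{kummer}, the ring $R_0$ contains $\eps^{\pm1}$ and is stable under every $\psi^r$. By Proposition \ref{products}, the algebra $R_0\otimes_{\Q}\C$ satisfies $(*)$. Theorem \ref{algebra} gives $R_0\otimes_{\Q}\C=\C[\Delta]^G$, and therefore $R_0=\Q[\Delta]^G$. In particular $\Tr(\lambda)\in\mathcal A$. This proves that $e$ is surjective.

Clearing denominators, we can write some $m\,\eps^{2j}\Tr(\lambda)$ as a $\Z[\eps^2]$-linear combination of classes $e(A/H)$. By \eqref{ss}, the element $\eps^2$ is itself a difference of two such classes. So we may take the coefficients in $\Z$. Collecting the positive and the negative terms gives $X$ and $X'$.
\end{proof}

\begin{cor}\label{counts}
Let $\pi$ be a Weil $q$-number of any weight. There are integers $n,m\geq1$ and $j\geq0$, and projective varieties $X$ and $X'$ over $\F_{q^n}$, such that
\[
\#X(\F_{q^{nr}})-\#X'(\F_{q^{nr}})=m\,q^{njr}\sum_{\beta\in\Gamma\pi^n}\beta^r\qquad\mbox{for all }r\geq1.
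\]
Equivalently, their zeta functions satisfy
\[
\frac{Z(X',T)}{Z(X,T)}=\prod_{\beta\in\Gamma\pi^n}(1-q^{nj}\beta T)^m.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $\lambda=\langle\pi\rangle$, and choose projective models of $X$ and $X'$ over some $\F_{q^a}$. Consider the finite set of Weil $q^a$-numbers consisting of the conjugates of $q^{aj}\pi^a$ and the numbers occurring in \eqref{trace} for the two models. Two of them have the same germ exactly when their ratio is a root of unity. Choose $b\geq1$ divisible by the orders of all these roots of unity, and put $n=ab$. The $b$-th powers of the numbers in our set are then determined by their germs. So over $\F_{q^n}$ the identity of Theorem \ref{main} lifts to an identity between formal sums of Weil $q^n$-numbers, which is the assertion.
\end{proof}

The theorem applies in particular to the individual cohomology groups of a variety.

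\begin{cor}\label{kunneth}
Let $V$ be a smooth projective $k$-variety and let $i\geq0$. There are $m\geq1$, $j\geq0$ and $x\in\K$ such that $e(x)$ is $m\,\eps^{2j}$ times the sum of the germs of the Frobenius eigenvalues on $H^i(V,\Q_\ell)$.
\end{cor}

\begin{proof}
By purity \cite[\S3.3]{Del}, this sum is the part of $e(V)$ of weight $i$. So it belongs to $\mathcal W$, and Theorem \ref{main} applies.
\end{proof}

We return to Question \ref{GQ}. By the \textbf{Tate conjecture} we mean the following statement: for every $q$, every smooth projective variety over $\F_q$ and every $r$, the order of the pole of the zeta function at $q^{-r}$ is the rank of the group of cycles of codimension $r$ modulo numerical equivalence.

\begin{cor}\label{tate}
Suppose that the Tate conjecture holds. Then for $k=\overline{\F}_p$ the cokernel of Grothendieck's map \eqref{gmap} is a torsion group.
\end{cor}

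\begin{proof}
Under the Tate conjecture, the germs of the Frobenius eigenvalues of a simple motive over $k$ form one $\Gamma$-orbit with constant multiplicity, and this gives a bijection between isomorphism classes of simple motives and $\Gamma$-orbits in $\Lambda$ \cite[\S2]{Mil}. So the eigenvalues identify $\KM\otimes\Q$ with $\mathcal W$. Under this identification \eqref{gmap} induces $e$, which is surjective by Theorem \ref{main}.
\end{proof}

\section{Further Remarks}
A definable bijection between constructible sets over $k$ preserves point counts over every finite field containing its parameters. Hence $e$ factors through the localized model-theoretic Grothendieck ring of $k$ discussed in \cite[\S6]{Kub}, and Theorem \ref{main} holds for that ring too.

Our method does not control the integer $m$. The proof of Lemma \ref{tangent} divides by Bernoulli numbers and by the exponents in $(*)$, so it says nothing about the following question.

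\begin{que}
Assume the Tate conjecture. Is the map \eqref{gmap} surjective for $k=\overline{\F}_p$ without tensoring with $\Q$?
\end{que}

We also needed $k$ to be algebraically closed. Over a fixed finite field, a root of a Weil number usually has more conjugates than the number itself, and the bijections $Gy\to G(y^t)$ of Section \ref{invariants} are no longer available.

\begin{que}
Can one always take $n=1$ in Corollary \ref{counts}?
\end{que}

Finally, Proposition \ref{products} depends on the existence of abelian varieties with fractional slopes. We have no substitute for them in characteristic $0$, and we leave the surjectivity of \eqref{gmap} over $\C$ open.

\end{document}
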